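\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\Mb}{\overline{M}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\case}[1]{\smallskip\noindent\emph{Case #1.}}

\title[Lehmer's conjecture for Hermitian matrices over definite orders]{Lehmer's conjecture for Hermitian matrices over totally real fields, CM fields and definite quaternion algebras}
\author{Claude}
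\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an indecomposable Hermitian matrix of order at least $3$ over the integers of any totally real or CM field, or over an order in any totally definite quaternion algebra. We show that either all conjugates of $A$ have their eigenvalues in $[-2,2]$, or the reciprocal polynomial of some conjugate has Mahler measure at least Lehmer's number $\tau_0=1.17628\dots$. The constant and the condition on the order are both best possible. Lehmer's conjecture follows for all integer polynomials arising from such matrices. The proof needs no computer search.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Mahler measure} of a monic polynomial $f$ with zeros $\alpha_1,\dots,\alpha_n$ is
\[
M(f)=\prod_{j=1}^n\max(1,\abs{\alpha_j}).
\]
Lehmer \cite{Le} asked whether the measures of integer polynomials can approach $1$ from above. The least known value greater than $1$ is still his own, $\tau_0=1.176280818\dots$, the measure of
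\[
L(z)=z^{10}+z^9-z^7-z^6-z^5-z^4-z^3+z+1 .
\]
\textbf{Lehmer's conjecture} asserts that no monic integer polynomial has measure in $(1,\tau_0)$. Smyth \cite{Sm71} reduced it to reciprocal polynomials; see \cite{Sm08} for a survey.

A Hermitian matrix $A$ of order $n$, with characteristic polynomial $\chi_A$, has the \textbf{associated reciprocal polynomial} $R_A(z)=z^n\chi_A(z+1/z)$. For integer symmetric matrices, Dobrowolski \cite{Do} showed that $M(R_A)$ is $1$ or at least $1.043$, and McKee and Smyth \cite{MS12} obtained the sharp bound $\tau_0$. The sharp bound was extended to imaginary quadratic integer rings by Taylor \cite{Ta} and, for $\Z[i]$ and $\Z[\omega]$, by Greaves and Taylor \cite{GT}. Greaves \cite{Gr} treated real quadratic integer rings. These proofs of the sharp bound classify, ring by ring, the matrices with spectrum in $[-2,2]$, and then carry out a computer search. In a related direction, McMullen \cite{Mc} proved that an element of a Coxeter group has spectral radius $1$ or at least $\tau_0$.

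In this paper we remove the restriction to quadratic rings. Let $F$ be a totally real number field, with ring of integers $\OF$. Let $D$ be $F$ itself, a totally imaginary quadratic extension of $F$, or a totally definite quaternion algebra over $F$. We call an order of $D$ containing $\OF$ a \textbf{definite order} over $F$. Examples are the integers of every totally real or CM field, in particular of every cyclotomic field, and the Hurwitz quaternions. For a Hermitian matrix $A$ over a definite order, $\chi_A$ lies in $\OF[x]$, and we put
\[
\Mb(A)=\max_\sigma M(\sigma R_A),
\]
where $\sigma$ runs over the real embeddings of $F$. We call $A$ \textbf{exceptional} if it has one of the forms
\[
(\beta)\qquad\text{or}\qquad\begin{pmatrix}0&a\\ \bar a&0\end{pmatrix}.
\]

\begin{theorem}\label{thm:main}
Let $A$ be an indecomposable Hermitian matrix over a definite order, and suppose that $A$ is not exceptional. Then $\Mb(A)=1$ or $\Mb(A)\geqslant\tau_0$. In particular, if $\chi_A\in\Z[x]$, then $M(R_A)=1$ or $M(R_A)\geqslant\tau_0$.
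\end{theorem}

Whether or not $\chi_A\in\Z[x]$, it follows that Lehmer's conjecture holds for the integer polynomial $\prod_\sigma\sigma R_A$. Once the exceptional matrices are taken into account, we obtain the exact minimum over every definite order. Let $b_F$ be the least element of $\{\max_\sigma\abs{\sigma\beta}:\beta\in\OF\}$ that exceeds $2$, and define $\mu_F>1$ by $\mu_F+1/\mu_F=b_F$.

\begin{corollary}\label{cor:min}
Let $R$ be a definite order over $F$. The least value greater than $1$ taken by $\Mb$ on Hermitian $R$-matrices is $\min(\tau_0,\mu_F)$.
\end{corollary}

\begin{corollary}\label{cor:abelian}
Let $R$ be a definite order over $F$, where $F/\Q$ is abelian or $[F:\Q]\leqslant27$. Then every Hermitian $R$-matrix $A$ with $\chi_A\in\Z[x]$ has $M(R_A)=1$ or $M(R_A)\geqslant\tau_0$.
\end{corollary}

Corollary~\ref{cor:abelian} contains the results above for $\Z$ and for quadratic rings. It also covers all Hermitian matrices of cyclotomic integers with $\chi_A\in\Z[x]$. Among these are the symmetrizations of symmetrizable integer matrices, whose entries are square roots of integers \cite{MS20}. There is a sharp gap for the spectral radius as well. Write $\rb(A)$ for the largest modulus of a zero of any $\sigma\chi_A$.

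\begin{corollary}\label{cor:gap}
Let $A$ be as in Theorem~\ref{thm:main}. Then $\rb(A)\leqslant2$ or $\rb(A)\geqslant\tau_0^{1/2}+\tau_0^{-1/2}=2.00659\dots$.
\end{corollary}

The exceptional matrices have to be left out of Theorem~\ref{thm:main}: for both forms, $\Mb$ takes values arbitrarily close to $1$ from above (Section~\ref{sec:cor}). We do not settle whether the last sentence of the theorem holds for all decomposable matrices over all fields. Every totally real monic integer polynomial $g$ is the characteristic polynomial of a diagonal matrix. So that statement is precisely Lehmer's conjecture for the polynomials $z^{\deg g}g(z+1/z)$, which includes the open case of Salem numbers. Theorem~\ref{thm:main} shows that, for Hermitian matrices, the exceptional blocks are the only obstacle.

The use of charged graphs, interlacing and minimal non-cyclotomic matrices comes from McKee and Smyth \cite{MS05,MS12}. We use neither the earlier classifications nor the earlier cases of the theorem. Instead, we bound the rows of a counterexample independently of the field (Lemma~\ref{lem:three}), and we minimise over all definite orders at once, which permits changes of basis that enlarge the ring. The graphs that survive are few enough to be eliminated by hand.

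\section{Preliminaries}

\subsection{Definite orders}

Let $R\subset D$ be a definite order over $F$. For $a\in R$, both $a+\bar a$ and the \textbf{norm} $\abs a^2=a\bar a$ lie in $\OF$, and the norm is totally positive unless $a=0$. Each real embedding $\sigma$ of $F$ extends to an embedding of $D$ in the real quaternions that respects conjugation; we fix one such extension. If $A$ is a Hermitian $R$-matrix, then the eigenvalues of $\sigma A$ are the zeros of $\sigma\chi_A$. Extending scalars to $F(\sqrt2)$ gives another definite order, and does not change $\Mb(A)$.

In the quaternionic case $\chi_A$ is defined by the Moore determinant, and scalars act on column vectors from the right. A quaternionic Hermitian matrix can be viewed as a complex one of twice the order, with each eigenvalue doubled, so the usual spectral theory applies \cite{Zh}.

Put $\varphi=(1+\sqrt5)/2$. By Kronecker's theorem \cite{Kr}, an algebraic integer with all its conjugates in $[-2,2]$ is conjugate to some $2\cos(2\pi/k)$. We use this and the following standard facts, of which the first two follow from taking norms to $\Q$ and the third from Kronecker's theorem.
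\begin{itemize}
\item[(K1)] If $a\in R$ is nonzero, then $\abs{\sigma a}\geqslant1$ for some $\sigma$.
\item[(K2)] The mean of the conjugates of a totally positive algebraic integer is at least $1$, with equality only for the integer $1$.
\item[(K3)] A totally positive algebraic integer whose conjugates are all less than $3$ is $1$, $2$ or $\varphi^{\pm2}$.
\end{itemize}

\subsection{Interlacing and positivity}

For real $t$, let $m(t)=1$ if $\abs t\leqslant2$, and $m(t)=(\abs t+\sqrt{t^2-4})/2$ otherwise. Then $M(\sigma R_A)$ is the product of $m(\lambda)$ over the eigenvalues $\lambda$ of $\sigma A$, and
\begin{equation}\label{eq:square}
m(t)^2=m(t^2-2).
\end{equation}
We call $A$ \textbf{cyclotomic} if $\Mb(A)=1$, that is, if $\rb(A)\leqslant2$. By Cauchy's interlacing theorem, $\Mb(B)\leqslant\Mb(A)$ for every principal submatrix $B$ of $A$. Set
\[
\kappa=\tau_0+\tau_0^{-1}=2.0264179\dots,\qquad \delta=\kappa^2-4=0.1063697\dots .
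\]
Here $\kappa$ is a zero of
\[
\Lambda(x)=x^5+x^4-5x^3-5x^2+4x+3,\qquad\text{where } z^5\Lambda(z+1/z)=L(z).
\]
If $\Mb(A)<\tau_0$, then $\rb(A)<\kappa$. In that case $\kappa I-A$, $\kappa I+A$ and $(4+\delta)I-A^2$ are positive definite in every embedding.

\subsection{Graphical interpretation}

We identify $A$ with a weighted graph on its rows. Distinct vertices $u,v$ are \textbf{adjacent} if $A_{uv}\ne0$, and $\gamma_v=A_{vv}$ is the \textbf{charge} of $v$. The vertex is \textbf{charged} if $\gamma_v\neq0$. The matrix is \textbf{indecomposable} if the graph is connected. Subgraphs are always induced. A graph is \textbf{bipartite} if it has no charged vertex and no odd cycle.

The \textbf{type} of $v$ is the multiset of norms of the nonzero entries in row $v$, including the diagonal entry. Their sum $\deg v=(A^2)_{vv}$ is the \textbf{degree} of $v$. A \textbf{leaf} is an uncharged vertex with exactly one neighbour.

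\textbf{Switching} is conjugation by a diagonal matrix whose diagonal entries are elements of $R$ of norm $1$. Neither switching nor negation changes $\Mb$. Suppose that all edge-weights have norm $1$. Then a tree can be switched so that all its edge-weights are $1$. A cycle can be switched so that all but one are $1$; if the last is $\zeta$, we call $s=\zeta+\bar\zeta\in\OF$ the \textbf{trace} of the cycle. Negation changes the sign of the trace of an odd cycle.

We write $[\gamma_1,\dots,\gamma_k]$ for the path with unit edge-weights and the given charges, abbreviating $\pm1$ to $\pm$. Let $E_{10}$ be the uncharged tree with unit edge-weights in which arms of lengths $1$, $2$ and $6$ meet at one vertex. Its characteristic polynomial is
\[
x^{10}-9x^8+27x^6-31x^4+12x^2-1=\Lambda(x^2-2).
\]
Hence $\Mb(E_{10})=\tau_0$ and $\rb(E_{10})=\tau_0^{1/2}+\tau_0^{-1/2}$, so the constants in Theorem~\ref{thm:main} and Corollary~\ref{cor:gap} are attained.

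Order the vertices of a graph $H$, fix an embedding, and let $H_j$ be the subgraph on the first $j$ vertices. The \textbf{pivots} of $H$ are the numbers $\chi_{H_j}(\kappa)/\chi_{H_{j-1}}(\kappa)$, which arise in Gaussian elimination on $\kappa I-H$. If $\rb(H)<\kappa$, then all pivots of $H$ and of $-H$ are positive. Suppose that the earlier neighbours $u$ of the $j$th vertex $v$ are the last vertices of distinct components of $H_{j-1}$. Then the pivot at $v$ is
\begin{equation}\label{eq:pivot}
p_v=\kappa-\gamma_v-\sum_u\abs{H_{uv}}^2/p_u .
\end{equation}
Decimal values of pivots and similar quantities are rounded.

\section{Matrices of small spectral radius}

The following lemma is what makes the argument independent of $F$. The two triples in it are familiar from the finite reflection groups of rank $3$.

\begin{lemma}\label{lem:three}
Let $x,y\in\OF$ be totally positive, and suppose that all conjugates of $x+y$ are less than $4+\delta$. Put $z=4-x-y$. Then either $z=0$, or $(x,y,z)$ is a permutation of $(1,1,2)$ or of $(1,\varphi^2,\varphi^{-2})$.
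\end{lemma}

\begin{proof}
Let $P=xyz$. In an embedding where $z\geqslant0$ we have $0\leqslant P\leqslant(4/3)^3$, and in any other we have $0>P>-\delta(2+\delta/2)^2$. So all conjugates of $P-1$ lie in $(-1.45,1.38)$, and $P-1$ is conjugate to some $2\cos(2\pi/k)$. The upper bound excludes $k=1$ and $k\geqslant8$, and the lower bound excludes $k=2,5,7$. Hence $P\in\{0,1,2\}$.

If $z\neq0$, then $P\geqslant1$ and $z$ is totally positive. Each conjugate $t$ of $x$, $y$ or $z$ lies in $(0,4)$ and satisfies $t(4-t)^2/4\geqslant P\geqslant1$, so $t<3$. By (K3), $x,y,z\in\{1,2,\varphi^{\pm2}\}$. Their sum is $4$, which leaves the two stated triples.
\end{proof}

\begin{lemma}\label{lem:rows}
Suppose that $\rb(A)<\kappa$ and that row $v$ of $A$ has at least two nonzero entries. Then either $\deg v=4$, or $v$ has one of the types
\[
\{1,1\},\quad\{1,1,1\},\quad\{1,2\},\quad\{1,\varphi^2\},\quad\{1,\varphi^{-2}\},\quad\{\varphi^2,\varphi^{-2}\}.
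\]
Consequently, an entry of $A$ having a conjugate of modulus greater than $2$ is the only nonzero entry in its row and in its column.
\end{lemma}

\begin{proof}
All conjugates of $\deg v$ are less than $4+\delta$. Apply Lemma~\ref{lem:three} to one of the norms in the row and the sum of the others. This settles the case of two nonzero entries. If there are at least three and $\deg v\ne4$, then their norms, together with $4-\deg v$, are at least four totally positive algebraic integers with sum $4$. By (K2) there are exactly four, all equal to $1$.
\end{proof}

Call $A$ \textbf{bounded} if $\abs{\sigma A_{uv}}\leqslant2$ for all $u$, $v$ and $\sigma$. By Lemma~\ref{lem:rows}, an indecomposable matrix with $\rb(A)<\kappa$ is bounded or exceptional. Theorem~\ref{thm:main} is therefore a consequence of the following statement.

\begin{proposition}\label{pro:bounded}
No bounded Hermitian matrix over a definite order satisfies $1<\Mb(A)<\tau_0$.
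\end{proposition}

\subsection{Minimal counterexamples}

Suppose that Proposition~\ref{pro:bounded} fails. Among the counterexamples over all definite orders, choose $A$ to have the least order $n$ and, subject to this, the fewest nonzero entries. Every proper principal submatrix of $A$ is cyclotomic. Hence $A$ is indecomposable, and $n\geqslant2$ because $A$ is bounded. Put
\[
N=4I-A^2,\qquad \nu_v=N_{vv}=4-\deg v .
\]
Since $N+\delta I$ is positive definite, in every embedding we have
\begin{equation}\label{eq:CS}
\abs{N_{vw}}^2\leqslant(\nu_v+\delta)(\nu_w+\delta)\qquad(v\ne w).
\end{equation}

\begin{lemma}\label{lem:null}
Let $\bx\in R^n$ be nonzero, with $(N\bx)_v=0$ whenever $x_v\ne0$. If the geometric mean of the conjugates of $\bx^*\bx$ is at most $3$, then $A\bx=2\bx$ or $A\bx=-2\bx$.
\end{lemma}

\begin{proof}
We have $\bx^*N\bx=0$. If $x_w=0$, then the Cauchy--Schwarz inequality for $N+\delta I$ gives
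\[
\abs{(N\bx)_w}^2\leqslant\delta\,(\bx^*\bx)\,(\nu_w+\delta)
\]
in every embedding. The conjugates of $\nu_w$ have mean at most $3$, by (K2). So the conjugates of the left side have geometric mean at most $3\delta(3+\delta)=0.9912\ldots<1$, and $(N\bx)_w=0$. Thus $N\bx=0$.

After negating $A$ if necessary, some $\sigma A$ has an eigenvector $\bu$ with eigenvalue $\lambda>2$. Suppose that it also has an eigenvector $\by$ with eigenvalue $2$, and choose $v$ with $y_v\ne0$. The vector $\bu'=\bu-\by y_v^{-1}u_v$ vanishes at $v$, and $\bu'^*(2I-\sigma A)\bu'=(2-\lambda)\bu^*\bu<0$. This is impossible, because deleting $v$ leaves a cyclotomic matrix. So $2I-A$ is nonsingular, and $(2I-A)(2I+A)\bx=0$ gives $A\bx=-2\bx$.
\end{proof}

\begin{lemma}\label{lem:basic}
No vertex of $A$ has degree $4$, the graph $A$ is not bipartite, and $n\geqslant3$.
\end{lemma}

\begin{proof}
If $\deg v=4$, then Lemma~\ref{lem:null} applied to the standard basis vector $\be_v$ shows that $v$ has no neighbours, which is false.

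Suppose that $A=\left(\begin{smallmatrix}0&C\\C^*&0\end{smallmatrix}\right)$, and put $B=CC^*-2I$. The nonzero eigenvalues of $\sigma A$ are the nonzero singular values of $\sigma C$ and their negatives. So $\Mb(B)=\Mb(A)$ by \eqref{eq:square}. All conjugates of all degrees of $A$ lie in $[0,4]$, by boundedness and Lemma~\ref{lem:rows}. Hence the diagonal entries $\deg v-2$ of $B$ have their conjugates in $[-2,2]$. If an off-diagonal entry $B_{vw}$ had a conjugate of modulus greater than $2$, then Lemma~\ref{lem:rows} would give $B_{vv}=B_{ww}=0$. But then $\abs{B_{vw}}^2\leqslant\deg v\deg w=4$ in every embedding. Thus $B$ is bounded, and is a smaller counterexample.

Finally, suppose that $A=\left(\begin{smallmatrix}\gamma&a\\ \bar a&\gamma'\end{smallmatrix}\right)$. One of the charges is nonzero. Choose the sign and the embedding so that the eigenvalues satisfy $\lambda_2<2<\lambda_1$. Then
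\[
0<\abs a^2-(2-\gamma)(2-\gamma')=(\lambda_1-2)(2-\lambda_2)<(\kappa-2)(\kappa+2)=\delta .
\]
Table~\ref{tab:two} lists the possibilities allowed by Lemma~\ref{lem:rows}. In each of them a positive difference is at least $0.19>\delta$.
\end{proof}

\begin{table}[htbp]
\centering
\begin{tabular}{c|c|c}
$\abs a^2$ & possible charges & largest $(2-\gamma)(2-\gamma')$ below $\abs a^2$\\ \hline
$1$ & $0,\pm1,\pm\sqrt2,\pm\varphi,\pm\varphi^{-1}$ & $(2-\sqrt2)(2-\varphi^{-1})=0.8095$\\
$2$ & $0,\pm1$ & $1$\\
$\varphi^2$ & $0,\pm1,\pm\varphi^{-1}$ & $2$\\
$\varphi^{-2}$ & $0,\pm1,\pm\varphi$ & $\varphi^{-4}$
\end{tabular}
\medskip
\caption{Matrices of order $2$.}\label{tab:two}
\end{table}

Each vertex of $A$ is now a leaf or has one of the six types in Lemma~\ref{lem:rows}. Call a vertex \textbf{plain} if its type is $\{1,1\}$, and \textbf{full} if it has one of the other five types. A plain vertex has $\nu_v=2$. For a full vertex, $\nu_v\in\{1,\varphi^{\pm2}\}$ is a unit.

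\begin{lemma}\label{lem:pairs}
Let $v$ be a full vertex of $A$, and let $w\neq v$.
\begin{itemize}
\item[(a)] If $w$ is full, then $N_{vw}=0$.
\item[(b)] If $w$ is plain and $\nu_v=1$, then $\abs{N_{vw}}^2\in\{0,1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the algebraic integer $\abs{N_{vw}}^2/(\nu_v\nu_w)$ has conjugates at most $(1+\delta\varphi^2)^2<2$, by \eqref{eq:CS}. So it is $0$ or $1$, by (K3). In (b), the conjugates of $\abs{N_{vw}}^2$ are at most $(1+\delta)(2+\delta)<\varphi^2$, so it is $0$, $1$ or $2$. In both cases it remains to exclude $\abs{N_{vw}}^2=\nu_v\nu_w$.

Suppose that this equality holds, and put $\bx=\be_w-\be_vN_{vw}\nu_v^{-1}$. Then $(N\bx)_v=(N\bx)_w=0$. Also $\bx^*\bx=1+\nu_w/\nu_v$ is one of $2$, $3$, $1+\varphi^{\pm2}$, $1+\varphi^{\pm4}$, whose conjugates have geometric means $2$, $3$, $\sqrt5$, $3$. By Lemma~\ref{lem:null} we may assume that $A\bx=-2\bx$. Rows $v$ and $w$ of this equation give
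\[
(2+\gamma_v)(2+\gamma_w)=\abs{A_{vw}}^2 .
\]
No charge is $-2$, so $v$ and $w$ are adjacent. Since $n\geqslant3$, some third vertex $u$ is adjacent to one of them, and hence to both, because $(A\bx)_u=0$. As $\abs{A_{vw}}^2\ne4$, one of $v,w$ is charged. That vertex has type $\{1,1,1\}$, so $\abs{A_{vw}}^2=1$. Both charges lie in $\{0,\pm1\}$, and therefore $\gamma_v=\gamma_w=-1$.

Thus $u$ is the only other neighbour of $v$ or $w$. Switch so that $A_{vu}=A_{wu}=1$. Then $x_v=-x_w$ and $A_{vw}=1$. Replace the basis vectors $\be_v,\be_w$ by $(\be_v\pm\be_w)/\sqrt2$. One of the new vertices is isolated and has charge $-2$. The other is a leaf joined to $u$ with weight $\sqrt2$. Deleting the isolated vertex leaves a smaller counterexample.
\end{proof}

\subsection{Reduction to graphs with entries of norm one}

\begin{lemma}\label{lem:weights}
Every nonzero entry of $A$ whose norm is not $1$ has norm $2$, and joins a leaf to a vertex of type $\{1,2\}$.
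\end{lemma}

\begin{proof}
We work in the bipartite graph $\tilde A=\left(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right)$, in which the charges of $A$ become edges. By Lemma~\ref{lem:basic} it is connected and has at least six vertices. It has the same types as $A$, and $\rb(\tilde A)=\rb(A)$. Since $\tilde A^2=A^2\oplus A^2$, Lemma~\ref{lem:pairs} and \eqref{eq:CS} apply to any two vertices on the same side. Let $vw$ be an edge of $\tilde A$ whose norm is not $1$. Its norm is then $2$ or $\varphi^{\pm2}$.

\case{1} Neither $v$ nor $w$ is a leaf. Then both are full, and each has exactly one further neighbour, say $a$ and $b$ respectively.

Suppose that $a$ and $b$ are adjacent. As $\tilde A$ is not a $4$-cycle, we may assume that $b$ has type $\{1,1,1\}$. Then $(\tilde A^2)_{vb}$ is a sum of two terms with the different norms $\abs{\tilde A_{vw}}^2$ and $\abs{\tilde A_{va}}^2$. So it is nonzero, contrary to Lemma~\ref{lem:pairs}(a).

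Suppose that they are not adjacent. We may assume that $b$ is not a leaf. Now $(\tilde A^2)_{vb}=\tilde A_{vw}\tilde A_{wb}\ne0$, so $b$ is plain and this entry has norm $\abs{\tilde A_{vw}}^2$. The value $2$ contradicts Lemma~\ref{lem:pairs}(b). Otherwise, take an embedding in which the value is $\varphi^2$. There $\nu_v\leqslant1$, which contradicts \eqref{eq:CS}.

\case{2} One end of the edge, say $w$, is a leaf, and the norm is $\varphi^{\pm2}$. Take an embedding in which the norm is $\varphi^2$. We use repeatedly that $\tilde A$ has at least six vertices, and that by Case 1 an edge between two non-leaves has norm $1$.

The full vertex $v$ has exactly one further neighbour $u_1$, which is not a leaf. The pivots along $w,v,u_1$ are $2.026$, $0.734$, $0.665$. Since $0.665<2/\kappa$, \eqref{eq:pivot} shows that $u_1$ cannot have two further neighbours. So it has exactly one, $u_2$, which is not a leaf. As $(\tilde A^2)_{vu_2}\neq0$, the vertex $u_2$ is plain. Its other neighbour $u_3$ is not a leaf either, and so is joined to a new vertex $u_4$ by an edge of norm at least $\varphi^{-2}$. The pivots at $u_2$ and $u_3$ are $0.522$ and $0.112$. The pivot at $u_4$ is then less than $\kappa-\varphi^{-2}/0.113<0$, a contradiction.
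\end{proof}

Form a graph $G$ from $A$ by replacing each leaf on an edge of norm $2$ with two leaves, attached to the same vertex with weight $1$. In each embedding this only adds zero eigenvalues, so $\Mb(G)=\Mb(A)$. All nonzero entries of $G$ have norm $1$, and all degrees are at most $3$. Call a vertex of degree $3$ \textbf{cubic}, and put $S=G^2$.

A \textbf{splitting pair} consists of two distinct, uncharged, non-adjacent vertices $a,b$, neither a leaf, that have a common neighbour $w$ with
\[
G_{wa}G_{ay}+G_{wb}G_{by}=0\qquad\text{for all } y\ne w .
\]

\begin{proposition}\label{pro:reduced}
The graph $G$ is connected and not bipartite, has at least three vertices, and satisfies $1<\Mb(G)<\tau_0$. Moreover:
\begin{itemize}
\item[(P1)] $S_{vw}=0$ for distinct cubic vertices $v$ and $w$;
\item[(P2)] $\abs{S_{vw}}^2\in\{0,1\}$ if $v$ is cubic and $\deg w=2$;
\item[(P3)] $G$ has no splitting pair.
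\end{itemize}
\end{proposition}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:basic}. The matrices $G^2$ and $A^2$ agree on the vertices that are not leaves, so Lemma~\ref{lem:pairs} gives (P1) and (P2).

The vertices $a,b$ of a splitting pair have the same neighbours. So neither is adjacent to a leaf, and their rows are unchanged from $A$. In $A$, switch so that $A_{wa}=A_{wb}=1$, and replace $\be_a,\be_b$ by $(\be_a\pm\be_b)/\sqrt2$. The new vertices are uncharged and non-adjacent. At each common neighbour, two edges of norm $1$ are replaced by a single edge of norm $2$. The result is a counterexample of order $n$ with fewer nonzero entries, contrary to the choice of $A$.
\end{proof}

\section{Elimination of the remaining graphs}

We now show that no graph $G$ has the properties in Proposition~\ref{pro:reduced}. These properties are invariant under switching and negation. Recall that $G$ is not cyclotomic, and so is not a subgraph of a cyclotomic graph. A graph with entries of norm at most $1$ and degrees at most $2$ is cyclotomic, so $G$ has a cubic vertex. It also has a vertex that is not cubic, since otherwise $S=3I$ by (P1).

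\subsection{Excluded subgraphs}

The paths in Table~\ref{tab:cyc} are cyclotomic. Each path in Table~\ref{tab:excl} has a non-positive pivot, so neither it nor its negative is a subgraph of $G$. There, $*$ stands for any of $0,\pm1$, and the last pivot is largest when $*=-1$. For $X_2$ this largest value is exactly $0$, because $[-,+,0,0,-]$ has characteristic polynomial $\Lambda$.

\begin{table}[htbp]
\centering
\begin{tabular}{l|l}
Path & Characteristic polynomial\\ \hline
$[+,-,+,-]$ & $x^4-5x^2+5$\\
$[+,-,+,0]$ & $(x-2)(x^3+x^2-2x-1)$\\
$[-,+,0,0]$ & $(x-2)(x+1)(x^2+x-1)$\\
$[0,-,+,0,-]$ & $x(x^2-4)(x^2+x-1)$
\end{tabular}
\medskip
\caption{Some cyclotomic paths.}\label{tab:cyc}
\end{table}

\begin{table}[htbp]
\centering
\begin{tabular}{l|l}
Path & Pivots\\ \hline
$X_1=[+,-,+,0,*]$ & $1.026,\ 2.052,\ 0.539,\ 0.172,\ \leqslant-2.8$\\
$X_2=[-,+,0,0,*]$ & $3.026,\ 0.696,\ 0.590,\ 0.330,\ \leqslant0$\\
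$X_3=[-,+,0,+]$ & $3.026,\ 0.696,\ 0.590,\ -0.670$\\
$X_4=[0,-,+,0,0]$ & $2.026,\ 2.533,\ 0.632,\ 0.443,\ -0.230$\\
$X_5=[-,0,+,-,0,+]$ & $3.026,\ 1.696,\ 0.437,\ 0.737,\ 0.670,\ -0.467$
\end{tabular}
\medskip
\caption{Excluded paths.}\label{tab:excl}
\end{table}

\begin{lemma}\label{lem:tail}
There is no subgraph $H$ of $G$ with a vertex $w$ such that $\chi_H=x^3-3x$, $\chi_{H-w}=x^2-1$, and the only edge leaving $H$ joins $w$ to an uncharged vertex $u$.
\end{lemma}

\begin{proof}
Eliminate the vertices of $H$, ending with $w$, and then $u$. For both $G$ and $-G$, the pivots at $w$ and $u$ are $0.7217$ and $0.6409=1/1.5604$. A further neighbour $y$ of $u$ then has pivot $0.466\mp\gamma_y$, so it is uncharged. Two such neighbours would give a $2\times2$ Schur complement with diagonal entries $0.466$ and off-diagonal entries of modulus at least $1.56-1$, which is not positive definite. So there is at most one.

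If $y$ has a further neighbour $y'$, then the pivots at $y'$ for $G$ and $-G$ are $-0.119\mp\gamma_{y'}$, and one of them is negative. Hence $G$ is a subgraph of the graph formed by attaching a path of two uncharged vertices to $w$. That graph is cyclotomic, with characteristic polynomial $x(x^2-1)(x^2-4)$.
\end{proof}

\subsection{Graphs containing triangles}

\begin{proposition}\label{pro:ctri}
No triangle of $G$ has a charged vertex.
\end{proposition}

\begin{proof}
Let $abc$ be a triangle with $a$ charged, and hence cubic. We may assume that $\gamma_a=1$, $G_{ab}=G_{ac}=1$ and $G_{bc}=\zeta$. Then $S_{ab}=1+\gamma_b+\bar\zeta$. If $b$ were charged, it would be cubic and $S_{ab}$ would be nonzero, contrary to (P1). So $b$, and likewise $c$, is uncharged. The triangle $H$ has $\chi_H=x^3-x^2-3x+1-s$, where $s=\zeta+\bar\zeta$.

\case{1} Neither $b$ nor $c$ is cubic. Then $G=H$, and $\abs{S_{ab}}^2=2+s\in\{0,1\}$ by (P2). So $\chi_G$ is $(x-1)(x^2-3)$ or $(x-2)(x^2+x-1)$, and $G$ is cyclotomic.

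In the other cases we may assume that $b$ is cubic, with third neighbour $u$ and $G_{bu}=1$. By (P1), $\zeta=-1$.

\case{2} The vertex $c$ is also cubic. Then $0=S_{bc}=1+G_{uc}$, so $G_{uc}=-1$ and $S_{bu}=1+\gamma_u$. By (P1) and (P2), $u$ has no third neighbour and $\gamma_u\in\{0,-1\}$. So $G$ has four vertices. Replacing $\be_b,\be_c$ by $(\be_b\pm\be_c)/\sqrt2$ turns it into
\[
\begin{pmatrix}1&\sqrt2\\ \sqrt2&-1\end{pmatrix}\oplus\begin{pmatrix}1&\sqrt2\\ \sqrt2&\gamma_u\end{pmatrix},
\]
which is cyclotomic.

\case{3} The vertex $c$ has degree $2$. As $S_{au}=1$, the vertex $u$ is not cubic. The subgraph $H+u$ has characteristic polynomial
\[
(x-\gamma_u)(x-1)(x^2-3)-(x^2-x-1).
\]
For $\gamma_u=-1$ this is $x^4-5x^2+x+4$, which is negative at $-\kappa$. For $\gamma_u=1$ it is $(x-2)(x^3-3x+1)$, and $G=H+u$ is cyclotomic. For $\gamma_u=0$ it is $x^4-x^3-4x^2+4x+1$, the minimal polynomial of $2\cos(2\pi/15)$. So $u$ is uncharged and has a further neighbour $y$, which is not cubic because $S_{by}\ne0$.

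If $\gamma_y=0$, then $H+u+y$ has characteristic polynomial $-\Lambda(-x)$, and so has the eigenvalue $-\kappa$. Lowering $\gamma_y$ to $-1$ cannot raise the least eigenvalue. Hence $\gamma_y=1$ and $G=H+u+y$. But then $\chi_G=(x^2-4)(x-1)(x^2-x-1)$, and $G$ is cyclotomic.
\end{proof}

\begin{proposition}\label{pro:tri}
The graph $G$ is triangle-free.
\end{proposition}

\begin{proof}
Let $H=abc$ be a triangle, necessarily uncharged, with trace $s$. Since $G\neq H$, we may assume that $a$ is cubic, with third neighbour $u$.

\case{1} Another vertex of $H$, say $b$, is cubic. Then $0=S_{ab}=G_{ac}G_{cb}+G_{au}G_{ub}$. So $abu$ is a triangle, and $u$ is uncharged. If $c$ or $u$ is cubic, then $S_{ac}=0$ or $S_{au}=0$, and either equation forces $c$ and $u$ to be adjacent. Then all vertices of $G$ are cubic, which is impossible. So $c$ and $u$ have degree $2$, and they form a splitting pair with $w=a$. This contradicts (P3).

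\case{2} Both $b$ and $c$ have degree $2$. We have $\chi_H=x^3-3x-s$ and $\chi_{H-a}=x^2-1$. Positivity for $\pm(H+u)$ gives
\[
(\kappa\mp\gamma_u)(\kappa^3-3\kappa\mp s)>\kappa^2-1
\]
in every embedding, where $\kappa^3-3\kappa=2.2420$ and $\kappa^2-1=3.1064$. If $\gamma_u=0$, then all conjugates of $s$ have modulus less than $0.71$. So $s=0$, contrary to Lemma~\ref{lem:tail}.

Otherwise we may assume that $\gamma_u=1$. All conjugates of $s$ then lie in $(-1.22,-0.78)$, so $s=-1$. Now $H+u$ is cyclotomic, with characteristic polynomial $x(x-1)(x^2-4)$, so $u$ has a further neighbour. The pivot at $u$ is $0.068$, and the next pivot is less than $\kappa+1-14<0$.
\end{proof}

\subsection{Charged triangle-free graphs}

\begin{proposition}\label{pro:charges}
Every charged vertex of $G$ has exactly one neighbour.
\end{proposition}

\begin{proof}
We must show that no charged vertex is cubic. As $G$ is triangle-free, adjacent vertices $u,v$ have $S_{uv}=(\gamma_u+\gamma_v)G_{uv}$. So (P1) and (P2) give the following.
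\begin{itemize}
\item[($\dagger$)] A neighbour of a charged cubic vertex either has the opposite charge, or is uncharged and has degree at most $2$.
\end{itemize}
Let $v$ be a charged cubic vertex, with neighbours $a$ and $b$.

Suppose first that $a$ and $b$ are uncharged. Arrange that $\gamma_v=G_{va}=G_{vb}=1$, and put $\bx=2\be_v+\be_a+\be_b$. Then $\bx^*(\kappa I-G)\bx=6(\kappa-2)$. For any other vertex $y$, the Cauchy--Schwarz inequality gives
\[
\abs{G_{ya}+G_{yb}}^2\leqslant6(\kappa-2)(\kappa+1)<1
\]
in every embedding, and so $G_{ya}+G_{yb}=0$. Hence either $a,b$ is a splitting pair, or $G=[0,+,0]$. The latter is cyclotomic, with characteristic polynomial $x(x-2)(x+1)$.

So $v$ lies in a maximal connected set $Q$ of $k\geqslant2$ charged vertices. Of two adjacent vertices in $Q$ at least one is cubic, since $G$ has more than two vertices. Thus the charges alternate, by ($\dagger$). If $Q$ were a cycle, then all vertices of $G$ would be cubic. So $Q$ is a path $v_1,\dots,v_k$. Its interior vertices are cubic, and each end has at most one neighbour outside $Q$. Such a neighbour is uncharged and has degree at most $2$.

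\case{1} For some $i$, both $v_i$ and $v_{i+2}$ are cubic. By (P1) they have a second common neighbour, so $k=3$. Up to sign, $G$ is the $4$-cycle with charges $+,-,+,0$ and trace $-2$. It is cyclotomic, with characteristic polynomial $(x^2-3)(x-2)(x+1)$.

\case{2} Case 1 does not hold, and $k\geqslant3$. Then $k\leqslant4$. If $k=4$, then neither end is cubic and $G=[+,-,+,-]$, which is cyclotomic. If $k=3$, we may assume that $v_1$ has charge $+1$ and is not cubic. Then $G$ is a subgraph of $[+,-,+,0]$ or contains $X_1$.

\case{3} $k=2$. Let $v_1,v_2$ have charges $-1,+1$. Let $p$ and $q$ be their respective neighbours outside $Q$, where these exist; they are distinct. If $p$ and $q$ are adjacent, then $G$ is a $4-$cycle with some trace $s$, and $\chi_G=x^4-5x^2+3-s$. By (P2), $\abs{S_{v_1q}}^2=2+s\in\{0,1\}$, so $G$ is cyclotomic.

Otherwise, since $[0,-,+,0]$ is cyclotomic, one of $p,q$ has a further neighbour. Negation exchanges the roles of $p$ and $q$, so we may assume that $q$ has a further neighbour $y$. As $S_{v_2y}\neq0$, the vertex $y$ is not cubic, and $X_3$ shows that $\gamma_y\ne1$. There are three possibilities.

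If $p$ does not exist, then $G$ is $[-,+,0,0]$ or $[-,+,0,-]$, or it contains $X_2$. The first two are cyclotomic by Table~\ref{tab:cyc}.

If $p$ is adjacent to $y$, then $G$ is a $5$-cycle with charges $0,-,+,0,0$ and some trace $s$. Here $\chi_{\pm G}=x^5-6x^3+7x\mp s$. Since $\kappa^5-6\kappa^3+7\kappa=-1.57$, one of these polynomials is negative at $\kappa$, which is impossible.

If $p$ exists and is not adjacent to $y$, then $X_4$ shows that $\gamma_y=-1$. So $y$ has no further neighbour. As $[0,-,+,0,-]$ is cyclotomic, $p$ has a further neighbour. By the same argument with the roles exchanged, that neighbour has charge $+1$. Then $G$ contains $X_5$.
\end{proof}

\subsection{Graphs containing odd cycles}

\begin{proposition}\label{pro:odd}
The graph $G$ has no odd cycle.
\end{proposition}

\begin{proof}
Let $C$ be a shortest odd cycle, with length $\ell$ and trace $s$. It is induced, $\ell\geqslant5$, and its vertices are uncharged by Proposition~\ref{pro:charges}. We claim that a vertex $u\notin C$ with a neighbour on $C$ has exactly two, at distance $2$ along $C$.

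Suppose that $u$ has just one. Put $T=\tau_0^\ell+\tau_0^{-\ell}$ and $U=(\tau_0^\ell-\tau_0^{-\ell})/(\tau_0-\tau_0^{-1})$. At $\kappa$, the characteristic polynomials of $C$ and of the uncharged path on $\ell-1$ vertices take the values $T-s$ and $U$. Positivity for $\pm(C+u)$ gives $T\mp s>U/(\kappa\mp\gamma_u)$. Adding the two inequalities gives $T>U/\kappa$, that is,
\[
\frac{\tau_0^{\ell}-\tau_0^{-\ell}}{\tau_0^{\ell}+\tau_0^{-\ell}}<\tau_0^2-\tau_0^{-2}=0.6609 .
\]
The left side increases with $\ell$ and equals $0.6706$ for $\ell=5$, so this is false. Hence the neighbours of $u$ cut $C$ into at least two arcs, each of length at least $2$. One arc has odd length, and by the minimality of $C$ that length is at least $\ell-2$. The claim follows.

Since $G\ne C$, there are consecutive vertices $a',a,b,c,c'$ of $C$ and a vertex $u\notin C$ adjacent to $a$ and $c$. Replacing $b$ by $u$ gives another shortest odd cycle $C'$. Switch so that $G_{ab}=G_{au}=1$. Both $a$ and $c$ are cubic, so $G_{uc}=-G_{bc}$ by (P1). By (P3), one of $b,u$ has a third neighbour $y$. Exchanging $C$ and $C'$ if necessary, we may assume that it is $b$.

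By the claim, $y$ has exactly one other neighbour on $C$, and by symmetry we may take it to be $c'$. The claim applied to $C'$ then shows that $y$ is adjacent to $u$. So $y$ is cubic, and $S_{ay}=0$ gives $G_{uy}=-G_{by}$. But now
\[
S_{cy}=2G_{cb}G_{by}+G_{cc'}G_{c'y}\ne0,
\]
contrary to (P1).
\end{proof}

\subsection{The remaining case}

\begin{proof}[Proof of Proposition~\ref{pro:bounded}]
Since $G$ is not bipartite and has no odd cycle, it has a charged vertex $v_0$. We may assume that the charge is $+1$. By Proposition~\ref{pro:charges}, $v_0$ has only one neighbour. Follow the path $v_0,v_1,\dots,v_k=w$ to the nearest cubic vertex. Then $k\geqslant1$, the vertices $v_1,\dots,v_k$ are uncharged, and $w$ has two further neighbours $a,b$, which are not adjacent.

Let $p_j$ and $q_j$ be the pivots at $v_j$ along this path, for $G$ and $-G$ respectively. Thus $p_0=\kappa-1$ and $q_0=\kappa+1$, and both sequences obey the recursion $t\mapsto\kappa-1/t$. This map is increasing and has fixed points $\tau_0^{\pm1}$. So $p_j$ increases to $\tau_0$, and $q_j$ decreases to $\tau_0$. We need the values
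\[
p_2=1.0760,\qquad p_6=1.1410,\qquad q_1=1.6960,\qquad q_2=1.4368 .
\]

Eliminating $a$ and $b$ before $w$, we obtain
\[
p_k>\frac1{\kappa-\gamma_a}+\frac1{\kappa-\gamma_b},\qquad q_k>\frac1{\kappa+\gamma_a}+\frac1{\kappa+\gamma_b}.
\]
If either charge is $+1$, then $p_k>1.30$, and if both are $-1$, then $q_k>1.94$. Both are impossible. If $\gamma_a=-1$ and $\gamma_b=0$, then $q_k>1.46$, so $k=1$. In that case the path $H=[+,0,-]$ on $v_0,w,a$ contradicts Lemma~\ref{lem:tail}. Hence $a$ and $b$ are uncharged.

If both are leaves, switch so that all edge-weights are $1$. Then $G$ is nonnegative and has the positive eigenvector $(2,\dots,2,1,1)$ with eigenvalue $2$, so it is cyclotomic. Therefore, by (P3), there is a vertex $y\ne w$ with
\[
t=G_{wa}G_{ay}+G_{wb}G_{by}\ne0 .
\]
This vertex is different from $a$, $b$ and all the $v_j$, and it is adjacent to no $v_j$.

\case{1} The vertex $y$ is adjacent to both $a$ and $b$. Then it is uncharged. By (K1), choose an embedding in which $\abs t\geqslant1$. Eliminating $v_0,\dots,v_{k-1},a,b$ leaves a $2\times2$ matrix on $w,y$ with determinant
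\[
\Bigl(p_k-\frac2\kappa\Bigr)\Bigl(\kappa-\frac2\kappa\Bigr)-\frac{\abs t^2}{\kappa^2}<0.197-0.243<0,
\]
which is impossible.

\case{2} The vertex $y$ is adjacent to only one of them, say $a$. Eliminating $y,a,b$ before $w$ gives $p_k>g(\gamma_y)$ and $q_k>g(-\gamma_y)$, where
\[
g(\gamma)=\frac1\kappa+\Bigl(\kappa-\frac1{\kappa-\gamma}\Bigr)^{-1},\qquad g(1)=1.4439,\quad g(0)=1.1458,\quad g(-1)=1.0831 .
\]
Since $p_k<\tau_0<g(1)$, we have $\gamma_y\ne1$. If $\gamma_y=-1$, then the first inequality forces $k\geqslant3$ and the second forces $k=1$. So $\gamma_y=0$, and $p_k>g(0)>p_6$ gives $k\geqslant7$. The vertices $v_{k-6},\dots,v_k,a,b,y$ now induce $E_{10}$, up to switching. Hence $\Mb(G)\geqslant\tau_0$.

This contradiction proves Proposition~\ref{pro:bounded}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Exceptional matrices and the corollaries}\label{sec:cor}

To an exceptional matrix $B$ we attach an element $\beta\in\OF$. It is the entry of $B$ if $B$ has order $1$, and it is $\abs a^2-2$ if $B$ has order $2$. Then $R_B$ is $z^2-\beta z+1$ or $z^4-\beta z^2+1$ respectively, and in both cases
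\begin{equation}\label{eq:exc}
\Mb(B)=\max_\sigma m(\sigma\beta).
\end{equation}

Robinson \cite{Ro} proved that every interval of length greater than $4$ contains infinitely many complete sets of conjugate algebraic integers. Apply this to $[-2+\varepsilon,2+2\varepsilon]$, for small $\varepsilon>0$. By Kronecker's theorem, only finitely many of these sets lie in $[-2+\varepsilon,2]$. Take $\beta$ from any other, and put $a=\sqrt{\beta+2}$. This gives exceptional matrices of both forms with $1<\Mb(B)\leqslant m(2+2\varepsilon)$. So neither form can be admitted in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:min}]
The values $\tau_0$ and $\mu_F$ are attained by $E_{10}$ and by a matrix of order $1$. If $\Mb(A)>1$, then some indecomposable block $B$ of $A$ has $\Mb(A)\geqslant\Mb(B)>1$. If $B$ is exceptional, then $\Mb(B)\geqslant\mu_F$ by \eqref{eq:exc}. Otherwise $\Mb(B)\geqslant\tau_0$ by Theorem~\ref{thm:main}.
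\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
Calegari, Morrison and Snyder \cite[Theorem 1.0.5]{CMS} showed that if a real cyclotomic integer has a conjugate of modulus greater than $2$, then it has one of modulus at least $(\sqrt3+\sqrt7)/2=2.1889\dots$. So if $F$ is abelian, then $b_F>\kappa$ and $\mu_F>\tau_0$, and Corollary~\ref{cor:min} applies.

Now let $[F:\Q]\leqslant27$, and suppose that $1<M(R_A)<\tau_0$. By Theorem~\ref{thm:main}, $A$ has an exceptional block that is not cyclotomic. Let $h$ be the minimal polynomial of the corresponding $\beta$, and put $f(z)=z^{\deg h}h(z+1/z)$. The polynomial $f$ has distinct nonzero zeros, and $R_A\in\Z[z]$. Hence $f(z)$ or $f(z^2)$ divides $R_A$, and so $1<M(f)<\tau_0$. But $\deg f\leqslant54$, and Mossinghoff, Rhin and Wu \cite{MRW} verified by computation that no integer polynomial of degree at most $54$ has measure in $(1,\tau_0)$.
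\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
We may assume that $2<\rb(A)<\kappa$, so that $A$ is bounded. Let $B$ be a minimal non-cyclotomic subgraph of $\left(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right)$. By interlacing, each $\sigma B$ has at most one eigenvalue greater than $2$. Its spectrum is symmetric about $0$, since $B$ is bipartite. Hence $\Mb(B)=m(\rb(B))^2$. Proposition~\ref{pro:bounded} gives $m(\rb(B))\geqslant\tau_0^{1/2}$, and $\rb(A)\geqslant\rb(B)$.
\end{proof}

\end{document}
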